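\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}

\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Algebraically integrable contact structures]{Algebraic integrability
of contact structures in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Bott-integrable contact structure on a closed
$3$-manifold is isotopic to the kernel of a real algebraic (Nash) contact
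form with a real algebraic Bott integral. Conversely, any non-constant
real-analytic integral, however degenerate, implies Bott integrability.
Hence an overtwisted contact structure is algebraically integrable exactly
when its Euler class is dual to a graph link. The Liouville foliation has to
be changed in the process: we exhibit one that no real-analytic Reeb flow
realises.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the regularity of integrable Reeb flows.
Throughout, $M$ is a closed, connected, oriented $3$-manifold, and contact
structures are positive and cooriented. An \emph{integral} of a contact form
$\alpha$ with Reeb vector field $R$ is a function $f$ with $\rmd f(R)=0$, or
equivalently $\rmd f\wedge\rmd\alpha=0$. A \emph{Bott integral} is an
integral that is a Morse--Bott function. Following Geiges, Hedicke and
Sa\u{g}lam~\cite{ghs24,ghs26}, we call a contact structure \emph{Bott
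integrable} if one of its contact forms has a Bott integral. Our starting
point is their classification in the overtwisted case
\cite[Theorem~1.2]{ghs26}, where a \emph{graph link} means a link whose
exterior is a graph manifold.

\begin{thm}[Geiges--Hedicke--Sa\u{g}lam]
\label{thm:ghs}
Let $\xi$ be an overtwisted contact structure on~$M$. Then $\xi$ is Bott
integrable precisely when the class in $H_1(M;\Z)$ dual to the Euler class
$e(\xi)$ is that of a graph link.
\end{thm}

The contact forms in this theorem are assembled with cut-off functions,
whereas the integrable systems of classical mechanics are given by algebraic
formulas. For geodesic flows it is known that analytic integrals meet
obstructions that smooth ones do not~\cite{taim88,butl17}. We show that
Theorem~\ref{thm:ghs} nonetheless holds in the real algebraic category, and
that its `only if' part holds for degenerate integrals.

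By a theorem of Nash~\cite{nash52}, $M$ can be realised as a smooth
semi-algebraic submanifold of some~$\R^n$. Fix any such realisation, for
instance $S^3\subset\R^4$. A function or $1$-form on $M$ is \emph{Nash} if it
is smooth and has a semi-algebraic graph. Nash functions are the
real-analytic functions that are algebraic over the polynomials; see
\cite[Section~8.1]{bcr98}.

\begin{defn}
A contact structure is \emph{algebraically integrable} if it is isotopic to
the kernel of a Nash contact form with a Nash Bott integral whose critical
set consists of finitely many periodic orbits.

A function on $M$ is \emph{locally analytic} if every point lies in some
smooth chart in which the function is real analytic.
\end{defn}

Here is our main result.

\begin{thm}
\label{thm:main}
For a contact structure $\xi$ on $M$, tight or overtwisted, the following
are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is algebraically integrable;
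\item[(b)] $\xi$ is Bott integrable;
\item[(c)] some smooth contact form for $\xi$ has a non-constant locally
analytic integral.
\end{itemize}
If $\xi$ is overtwisted, these conditions hold if and only if $e(\xi)$ is
dual to the class of a graph link.
\end{thm}

Clearly (a) implies (b), and (b) implies (c) by the Morse--Bott lemma. The
last sentence is then Theorem~\ref{thm:ghs}. What we have to prove is that
(c) implies~(a).

Building on the work of Cristofaro-Gardiner and Edtmair~\cite{cged26} on
Birkhoff sections, Geiges, Hedicke and Sa\u{g}lam recently showed that if an
overtwisted contact structure is not Bott integrable, then all its Reeb flows
have positive topological entropy \cite[Corollary~4]{ghs26e}. This gives the
first part of the next corollary. The other two parts follow from the smooth
existence results \cite[Theorems 1.3 and~1.9]{ghs24} and
\cite[Corollary~4.4]{ghs26}.

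\begin{cor}
\begin{itemize}
\item[(i)] An overtwisted contact structure is either algebraically
integrable, or all its Reeb flows have positive topological entropy.
\item[(ii)] Every closed, oriented graph manifold carries a Nash contact form
with a Nash Bott integral.
\item[(iii)] All contact structures on $S^3$, $T^3$ and $S^1\times S^2$, and
all overtwisted ones on closed Seifert manifolds, are algebraically
integrable.\qed
\end{itemize}
\end{cor}

\begin{rem}
The topological content of (c) is known. That tame or analytic integrals
lead to graph manifolds goes back to Matveev--Fomenko~\cite{mafo88}, and
circle actions near degenerate singular levels were constructed by
Zung~\cite{zung00}. We have to keep track of the contact structure as well.
The main novelty is the existence statement~(a). As far as we know, it is new
even with `Nash' weakened to `real analytic'. The real algebraic overtwisted
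structures of Karadereli--\"Ozt\"urk~\cite{kaoz22} are a different notion,
defined in terms of Milnor open books.
\end{rem}

One might hope to prove Theorem~\ref{thm:main} by making a given integrable
flow analytic while retaining its \emph{Liouville foliation}, the singular
foliation by the components of the level sets of the integral. This is
impossible.

\begin{thm}
\label{thm:rigid}
There is a Bott-integrable Reeb flow on a closed $3$-manifold whose Liouville
foliation is not diffeomorphic to that of any real-analytic contact form with
a real-analytic Bott integral.
\end{thm}

The reason is that the action integrals have logarithmic singularities at
hyperbolic levels, and analytic continuation ties together the singularities
at distant places in~$M$. Our construction therefore introduces new critical
orbits, arranged so that the singularities which are tied together are equal.

In Section~\ref{section:blocks} we deform a contact form as in (c) to one made
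up of circle bundles and thickened tori. In Section~\ref{section:integral} we
arrange these pieces in five layers and choose a new Bott integral. The
central step is taken in Section~\ref{section:form}, where the contact form
is written as a sum of terms, each of which satisfies
$\rmd f\wedge\rmd(\,\cdot\,)=0$ for formal reasons. The logarithmic
singularities are supplied by a $1$-form whose periods are elliptic
integrals. In Section~\ref{section:proof} we substitute Nash functions into
this formula. Theorem~\ref{thm:rigid} is proved in
Section~\ref{section:rigid}.

\section{Blocks and necks}
\label{section:blocks}
We set $S^1=\R/2\pi\Z$. A \emph{deformation} of a contact form is a path of
contact forms; by Gray stability it preserves the isotopy class of the
contact structure. A \emph{Lutz form} on $I\times T^2$, with $I$ an interval,
is a contact form $h_1(r)\,\rmd x_1+h_2(r)\,\rmd x_2$. Its Reeb vector field
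is constant on each torus. We use two results from~\cite{ghs24}.
\begin{itemize}
\item[(L1)] A compact region fibred over an interval by connected regular
level surfaces of an integral $f$ has coordinates in which $\alpha$ is a Lutz
form and $f=f(r)$. This is \cite[Theorem~2.2]{ghs24}. It is stated there for
a short interval, but the proof only uses the regularity of the levels.
\item[(L2)] If an integral has a non-degenerate minimum along a periodic
orbit, a deformation supported near the orbit and keeping the integral turns
$\alpha$ into $\rmd\theta+r^2\,\rmd\varphi$ on a thin solid torus, on which
the integral is a function of~$r$ \cite[Theorem~2.4]{ghs24}.
\end{itemize}

\begin{defn}
A \textbf{block} in $(M,\alpha)$ is a submanifold $\Sigma\times S^1$, with
$\Sigma$ a compact, connected planar surface with non-empty boundary, on
which $\alpha=c\,\rmd\theta+\lambda$ for a constant $c>0$ and a $1$-form
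$\lambda$ on~$\Sigma$. We orient $\Sigma$ by $\rmd\lambda$. A \textbf{neck}
is a compact thickened torus on which $\alpha$ is a Lutz form.

We say that $\alpha$ is of \textbf{block type} if $M$ contains a finite,
non-empty collection of disjoint blocks whose complement is a union of
interiors of necks, such that the Lutz coordinates of each neck extend over
collars of the adjacent blocks.
\end{defn}

In such a collar the Reeb flow is periodic, so $R$ is a constant vector
field. We always trivialise a block in such a way that, on each collar,
$\theta$ and an angular coordinate $\varphi$ on $\Sigma$ are linear in
$x_1,x_2$.

\begin{prop}
\label{prop:blocks}
A contact form with a non-constant locally analytic integral can be deformed
to one of block type.
\end{prop}

\subsection{Singular levels}
Let $f$ be such an integral. Since $M$ is connected, $f$ is not constant on
any open set. The gradient inequality of \L ojasiewicz~\cite{loja63} is
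insensitive to smooth changes of coordinates and to the choice of metric, so
it applies to~$f$. It has two standard consequences: there are only finitely
many critical values~$t_0$, and for small $\eta$ the gradient flow defines a
deformation retraction of $f^{-1}([t_0-\eta,t_0+\eta])$ onto $f^{-1}(t_0)$.

Let $L$ be a component of $f^{-1}(t_0)$ containing a critical point, and $U$
the component of $f^{-1}([t_0-\eta,t_0+\eta])$ containing~$L$. Near
$\partial U$ we use the coordinates given by~(L1).

\begin{lem}
\label{lem:pages}
After a deformation of $\alpha$ near $L$ that keeps the integral~$f$, and for
$\eta$ small, there is a fibration $p$ of $U$ over a circle with the
following properties.
\begin{itemize}
\item[(i)] $\rmd p(R)>0$, and $\rmd p$ has constant coefficients near
$\partial U$.
\item[(ii)] If the fibres of $p$, called pages, are oriented by $\rmd\alpha$,
then $\alpha$ is positive on their oriented boundary.
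\item[(iii)] There is a vector field $X$ on $U$ with periodic flow and
$\rmd p(X)=1$, which near $\partial U$ is constant and tangent to the tori.
\end{itemize}
\end{lem}

\begin{proof}
(i) Through a given point of $L$ choose a small disc $D$ transverse to~$R$,
analytic in a chart where $f$ is analytic. By Puiseux's theorem, $L\cap D$ is
a star: it consists of the centre of $D$ and finitely many smoothly
parametrised arcs issuing from it. In the flow box $D\times(-\delta,\delta)$
we have $\alpha=\rmd\tau+\lambda$ with $\lambda$ a form on~$D$, and $L$ is the
product of the star with the interval. Integrating $\lambda$ along the arcs,
we obtain a continuous local primitive of $\alpha$ along~$L$. Two such
primitives differ by a locally constant function, so the periods of $\alpha$
along $L$ define a class $[\alpha]_L\in H^1(L;\R)=H^1(U;\R)$.

Replace $\alpha$ by $\alpha+\chi(f)\beta$, where $\beta$ is a small closed
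form on $U$ and $\chi$ is a cut-off function equal to $1$ near~$t_0$. This
keeps the integral~$f$, and it allows us to assume that $[\alpha]_L$ is
rational. The class is non-zero, since a real function on the compact set $L$
cannot grow with unit speed along the Reeb flow~$\phi_t$. So the periods form
a group $T\Z$ with $T>0$, and the local primitives define a continuous map
$u\co L\to\R/T\Z$ with $u\circ\phi_t=u+t$.

Extend $u$ to a neighbourhood of~$L$, approximate it by a smooth map~$v$, and
average along the flow as in~\cite{schw57}:
\[ p(x)=\int_0^1\bigl(v(\phi_t(x))-t\bigr)\,\rmd t.\]
For $x$ near $L$ this makes sense, because the integrand stays in a short
arc. The derivative $\rmd p(R)$ is the increment of $v$ along an orbit segment
of length~$1$, and hence positive. Now shrink~$\eta$. As $R$ is tangent to
$\partial U$, the map $p$ is a fibration of~$U$. It represents $[\alpha]_L$
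and has connected fibres.

Near a boundary torus, $\rmd p$ is cohomologous to a form with constant
coefficients. The value of that form on $R$ is the mean of $\rmd p(R)$ over a
torus, so it is positive. We achieve (i) by interpolating between the two
maps to the circle with a cut-off function of~$r$.

(ii) Let $\Sigma$ be a page. Locally it is the image of a disc $D$ under the
flow. Hence $f|_\Sigma$ is locally analytic, $K=\Sigma\cap L$ is a finite
graph (possibly a point or a circle), and $\Sigma$ deformation retracts
onto~$K$. Since $f|_\Sigma$ has no critical points outside~$K$, each component
of $\Sigma\setminus K$ is a half-open annulus $A$ containing one boundary
circle $q$ of~$\Sigma$. This circle is homologous in $\Sigma$ to a cycle $q'$
in~$K$, and a $2$-chain with boundary $q-q'$ has multiplicity $1$ on $A$ and
$0$ on the other annuli. Moreover, $\int_{q'}\alpha=\int_{q'}\rmd p=0$.
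Therefore $\int_q\alpha=\int_A\rmd\alpha>0$. Since $q$ is a straight line on a
torus where $\alpha$ is constant, $\alpha$ is positive along~$q$.

(iii) The return map of $R$ on $\Sigma$ preserves~$K$. If $K$ is a point or a
circle, $\Sigma$ is a disc or an annulus, and the return map is isotopic to a
periodic map. Otherwise some power of the return map fixes all vertices and
oriented edges of~$K$. This power is homotopic, and hence isotopic, to the
identity of~$\Sigma$, where isotopies are allowed to move the boundary. By
Nielsen's theorem~\cite{niel43} the return map is again isotopic to a periodic
one. We let $X$ be the suspension of this periodic map.

It remains to normalise $X$ near $\partial U$. In a collar generated by an
$X$-invariant vector field tangent to the pages, $X$ is independent of the
collar coordinate. By the uniqueness of collars we may conjugate $X$ so that
this is the collar given by the Lutz coordinates. On a boundary torus choose
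linear coordinates with $p=p(x_1)$. Averaging $x_2$ over one period of~$X$, in
the way $p$ was obtained from~$v$, gives a coordinate $x_2'$ with $X(x_2')$
constant and $\partial x_2'/\partial x_2>0$. The linear interpolation between
$x_2$ and $x_2'$ is an isotopy of the torus preserving~$p$. Extend it over the
collar and conjugate $X$ by the result.
\end{proof}

\subsection{Making the flow periodic}
We now apply the convexity argument familiar from open books
\cite{thwi75,giro02}.

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Let $\overline{\alpha}$ be the average of $\alpha$ over the flow of~$X$, and
set $\alpha_\tau=(1-\tau)\alpha+\tau\overline{\alpha}$, $\tau\in[0,1]$. Then
$\rmd p\wedge\rmd\alpha_\tau>0$, and $\alpha_\tau=\alpha$ on a collar of
$\partial U$. Let $\chi$ be a function on $U$ that depends only on $r$ in this
collar, decreases towards $\partial U$, vanishes near $\partial U$, and equals
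$1$ outside a smaller collar. For a constant $C\geq0$ we have
\[ (\alpha_\tau+C\chi\,\rmd p)\wedge\rmd(\alpha_\tau+C\chi\,\rmd p)=
\alpha_\tau\wedge\rmd\alpha_\tau+
C\bigl(\chi\,\rmd p\wedge\rmd\alpha_\tau+\alpha\wedge\rmd\chi\wedge\rmd p\bigr).\]
The last summand is non-negative by Lemma~\ref{lem:pages}(ii). So
$\alpha_\tau+C\chi\,\rmd p$ is a contact form for $\tau=0$ and all $C\geq 0$,
and for all $\tau$ when $C$ is large. Thus $\alpha$ can be deformed, relative
to $\partial U$, to the $X$-invariant form
$\alpha'=\overline{\alpha}+C\chi\,\rmd p$, which is a Lutz form in the collar.

For $C$ large, $\alpha'(X)>0$ on $\{\chi=1\}$. Let $U_0$ be the complement of
an open collar, chosen such that $\partial U_0$ lies in the Lutz collar and in
the interior of $\{\chi=1\}$. Divide $\alpha'$ by a positive function that
equals $\alpha'(X)$ near $U_0$, equals $1$ near $\partial U$, and depends only
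on $r$ in the collar. The new Reeb vector field is $X$ near~$U_0$, and $f$
remains an integral outside~$U_0$. We do this for every singular leaf~$L$.

Each exceptional orbit of $X$ is the non-degenerate minimum of a local
invariant function, so (L2) turns a thin solid torus around it into a block.
Removing slightly thicker solid tori from $U_0$ leaves a trivial circle bundle
with $\alpha=c\,\rmd\theta+\lambda$. From its base we delete annuli until all
components are planar, and this gives the other blocks.

Each of the remaining regions is fibred by regular levels of an integral
defined on a neighbourhood of it. This integral is $f$, or the local function
near an exceptional orbit, or the radial coordinate of a deleted annulus. By
(L1) these regions are necks.
\end{proof}

\section{The Bott integral}
\label{section:integral}
From now on $\alpha$ is of block type, and the original integral is
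discarded.

\subsection{Five layers}
\begin{lem}
\label{lem:layers}
After a deformation, $\alpha$ is of block type with the blocks distributed
over layers $\ell=1,\ldots,5$ as follows.
\begin{itemize}
\item[(i)] Every neck joins blocks in consecutive layers, and the fibres of
these two blocks are not parallel in the neck.
\item[(ii)] Every block in layer $2$, $3$ or $4$ has two necks, one leading up
and one leading down.
\item[(iii)] Let $B$ be a block in layer $1$ or~$5$. The union of any neck $e$
of $B$ with the block behind it has coordinates
$(s,\theta',\varphi')\in[0,s_1]\times T^2$ in which
\[ \alpha=a_e(s)\,\rmd\theta'+b(s)\,\rmd\varphi'.\]
The block is $\{s_0\leq s\leq s_1\}$, its fibres are the $\theta'$-circles,
and the fibres of $B$ on $\{s=0\}$ are the $\varphi'$-circles. The numbers
$s_0,s_1$ and the function $b$ do not depend on~$e$.
\end{itemize}
\end{lem}

We call the blocks in layers $1$ and $5$ \emph{outer} blocks, and the
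neighbours of an outer block its \emph{guards}.

\begin{proof}
A new block can be inserted into any neck, cf.\
\cite[Proposition~2.6]{ghs24}. Indeed, a $C^1$-small change of the curve
$(h_1,h_2)$ makes a short piece of it a straight segment of rational slope,
and we may avoid finitely many given slopes. After an
$\SL(2,\Z)$-transformation, $h_1$ is a positive constant on this piece.

Put the given blocks into layer~$1$. Insert one block into each neck, and put
these into layer~$5$. Let $B$ be a block in one of these two layers. All its
boundary tori have collars $[0,s_2]\times T^2$ of the same small length, with
$s$ increasing outwards, where
\[ \alpha=c\,\rmd\theta+(s+\kappa_e)\,\rmd\varphi\]
for constants~$\kappa_e$. Choose $0<s_0<s_1<s_2$ and a function $b_0$ supported
in $(0,s_2)$ with $b_0'=1$ near $[s_0,s_1]$. On each collar replace $c$ by
$b=c+b_0/k$, where $k$ is a large integer. This is a $C^1$-small change. In the
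coordinates $\theta'=-\varphi$ and $\varphi'=\theta+k\varphi$ we have
\[ \alpha=\bigl(kb(s)-s-\kappa_e\bigr)\,\rmd\theta'+b(s)\,\rmd\varphi'.\]
The first coefficient is a positive constant near $[s_0,s_1]$. So we may
delete the collars from $B$ and declare the sets $\{s_0\leq s\leq s_1\}$ to be
its guards.

Finally, into each neck between two guards we insert a block whose fibre is
parallel to neither of theirs. These blocks form layer~$3$.
\end{proof}

\subsection{Morse functions on the blocks}
\begin{lem}
\label{lem:graph}
Let $\Sigma$ be a compact, connected planar surface with a sign attached to
each boundary circle. For every sufficiently large $N$ there is a connected,
$4$-valent, bipartite graph $K$ in the interior of $\Sigma$, with signs on its
faces alternating around each vertex, such that:
\begin{itemize}
\item[(i)] each face is a disc or a collar of a boundary circle;
\item[(ii)] each collar face has the sign of its boundary circle and has $2N$
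corners;
\item[(iii)] there are disc faces of both signs.
\end{itemize}
\end{lem}

\begin{proof}
Start with two circles on $S^2$ that cross in two points. Consider the
operation of adding a small circle that crosses a given edge twice. It creates
two bigons, one of each sign, and adds two corners to each of the two faces
along that edge. All faces keep an even number of corners, so the graph stays
bipartite.

Apply the operation until there are enough faces of each sign, and make holes
in some of them to obtain~$\Sigma$. Then apply it once to an edge of each
collar face. Now (iii) holds, and each collar face shares an edge with a disc
face. Applying the operation to such an edge adds two corners to that collar
face and none to the others, and it preserves the property just stated. So we
can reach $2N$ corners for all collar faces.
\end{proof}

Give a boundary torus of a block the sign $+$ if its neck leads up, and $-$ if
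it leads down. Fix a large $N$ that is divisible, for every neck, by the
intersection number of the fibres of the two adjacent blocks. On the base
$\Sigma$ of each block choose a graph $K$ as in Lemma~\ref{lem:graph}, and a
Morse function $F$ with zero set $K$ and the signs of the faces. We take $F$
to have saddles at the vertices, one extremum of value $\pm1/4$ in each disc
face, and no other critical points. On $\partial\Sigma$ it equals $\pm1/3$, and
near $\partial\Sigma$ it is a function of the Lutz coordinate~$r$. Near each
critical point we fix a positively oriented coordinate $z=x+\rmi y$ in which
\[ F=xy\quad\text{or}\quad F=\pm\bigl(1/4-|z|^2\bigr).\]

Set $f=\ell+F$ on the blocks of layer~$\ell$, and extend $f$ over the necks as
a function of $r$ without critical points. Then $f\co M\to[0,6]$ is a Bott
integral. Its hyperbolic orbits lie at the levels $\ell$, and its elliptic
orbits $\gamma$ lie at levels $t_\gamma\in\{\ell\pm1/4\}$, which we call the
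\emph{elliptic values}. We write $E$ for the union of the elliptic orbits.

We adopt the following convention for the rest of the proof:
\begin{itemize}
\item[$(*)$] All choices on the bases of the guards of one outer block are
made identically, using the coordinates $(s,\varphi')$. On the necks joining
them to that block, $f$ is one and the same function of~$s$.
\end{itemize}

We may also assume that $z$, regarded as a function near $\Crit(f)$, is the
restriction of a complex-valued polynomial on~$\R^n$. To see this, approximate
$z$ in $C^\infty$ by a polynomial~$z'$. Near each critical orbit, both
$(z,\theta)$ and $(z',\theta)$ are coordinate systems. The transition between
them can be cut off to a diffeomorphism of $M$ close to the identity, and we
transport all our data by this diffeomorphism.

\subsection{Extending cohomology classes}
Let $B$ be a block in layer~$\ell$. The component of
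$f^{-1}((\ell-1,\ell+1))$ containing $B$ is obtained from $B$ by attaching a
family of regular level tori to each boundary component. These tori fill the
neck and the adjoining collar face of the next block. By a \emph{$B$-fibre} we
mean a fibre of~$B$, or a circle in one of these tori that is obtained from a
fibre in $\partial B$ by an isotopy through the tori.

An open interval $J$ around $t_0\in\R$ will be called \emph{short} if it
contains none of the numbers $\ell$, $\ell\pm1/4$, $\ell\pm1/3$ other than
$t_0$ itself. A cohomology class is \emph{integral} if its periods lie in
$2\pi\Z$.

\begin{lem}
\label{lem:extend}
Let $J$ be short and $W=f^{-1}(J)\setminus E$. Suppose that for each block $B$
the class $u\in H^1(W;\R)$ takes the same value on all $B$-fibres in~$W$. Then
$u$ extends to a class on $M\setminus E$. If $t_0\in\{1,\ldots,5\}$, $u$ is
integral, and these values lie in $2\pi N\Z$, the extension can be chosen
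integral.
\end{lem}

\begin{proof}
Let $u_B$ be the common value on the $B$-fibres in~$W$, and $u_B=0$ if there
are none. On a neck between $B$ and $B'$ there is, by
Lemma~\ref{lem:layers}(i), a unique class with the values $u_B$ and $u_{B'}$ on
the two fibres. It agrees with $u$ on any level torus of $W$ in this neck or in
the two adjoining collar faces.

Next consider a block $B$ in layer~$\ell$. The set $B\setminus E$ deformation
retracts onto $K\times S^1$. As $K$ is planar, a class on it is given by its
value on the fibre, for which we take~$u_B$, and by one number for each face,
subject only to the condition that these numbers have sum zero. If
$\ell\in J$, then $W\cap B$ is a deformation retract of $B\setminus E$, and we
take the class~$u$. If $\ell\notin J$, then $W\cap B$ lies over faces of one
sign. The numbers of the collar faces are dictated by the necks, and those of
the disc faces meeting $W$ are dictated by~$u$. We use a disc face of the
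other sign to make the sum zero.

The classes on the blocks and necks agree on the boundary tori. By the
Mayer--Vietoris sequence they come from a class on $M\setminus E$, and this
class restricts to $u$ on each component of~$W$. Under the additional
hypotheses the classes on the necks are integral, by the choice of~$N$, and so
all other choices can be made integral.
\end{proof}

\section{The contact form}
\label{section:form}
Our aim is an explicit formula for $\alpha$, after one more deformation. It
is built from two kinds of $1$-forms.

\subsection{Angle functions}
Orient the edges of each graph $K$ as the boundary of $\{F<0\}$. At a vertex,
the edges on the $x$-axis are then incoming, and those on the $y$-axis are
outgoing. Give the vertices signs $\sigma=\pm1$, with opposite signs at the
two ends of each edge. There is a map $K\to S^1$ that takes the value
$\sigma\pi/2$ at the vertices and increases by $\pi$ along each edge. It has
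degree $\pm N$ around every collar face.

Pulling these maps back to $K\times S^1$, we obtain for each $\ell$ an integral
class near the level $\{f=\ell\}$. It vanishes on the fibres of layer~$\ell$
and has values in $2\pi N\Z$ on the fibres of the adjacent layers. The
hypothesis of Lemma~\ref{lem:extend} holds by $(*)$ for an adjacent outer
block, and trivially for the other blocks. So the class extends to an integral
class $u_\ell$ on $M\setminus E$.

Choose further integral classes $u_6,\ldots,u_d$ such that $u_1,\ldots,u_d$
span $H^1(M\setminus E;\R)$. Let $2\pi k_j(\gamma)$ be the value of $u_j$ on
the positive meridian of $\gamma\subset E$, and fix an integer $m\geq2$ larger
than all $|k_j(\gamma)|$.

We represent $u_j$ by $\rmd\psi_j$, where $\psi_j=\arg g_j$ for a smooth
function $g_j\co M\to\C$ without zeros outside~$E$. We require that near each
$\gamma\subset E$
\begin{equation}
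\label{eqn:g-elliptic}
g_j=v\,z^{k}\ \text{ if } k\geq 0,\qquad
g_j=v\,\bar z^{\,-k}\ \text{ if } k<0,
\end{equation}
where $k=k_j(\gamma)$ and $v$ is a polynomial without zeros on~$\gamma$. This is
possible because a suitable power of $\rme^{\rmi\theta}$ can be approximated by
a polynomial~$v$, and a circle-valued map can be homotoped to agree near
$\gamma$ with any map that has the same class there.

\subsection{The pendulum forms}
Fix $\ell\in\{1,\ldots,5\}$. We choose a polynomial
\[ \varepsilon_\ell(t)=(t-\ell)P(t),\qquad P>0\ \text{on }\R,\]
such that $1-\varepsilon_\ell^2$ vanishes to order $m$ at all elliptic values.
For example, take $P=Q^2+\prod_\gamma(t-t_\gamma)^{2m}$, where the polynomial
$Q$ has the same $m$-jets as $|t-\ell|^{-1/2}$ at those values.

We impose further conditions on $g_\ell$ near the level $\{f=\ell\}$. There it
is to be pulled back from the bases of the blocks. Near a vertex of sign
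$\sigma$ we take
\begin{equation}
\label{eqn:g-hyperbolic}
g_\ell=\sigma\Bigl(P(\ell+xy)\,\frac{x^2-y^2}{2}+\rmi\Bigr).
\end{equation}
Along each open edge, $\psi_\ell$ is to have positive derivative and total
increment~$\pi$. This is consistent with \eqref{eqn:g-hyperbolic} and with the
class~$u_\ell$.

Write $\psi=\psi_\ell$ and $\varepsilon=\varepsilon_\ell(f)$, and set
\begin{equation}
\label{eqn:omega}
Z=\cos\psi+\rmi\varepsilon\sin\psi,\qquad
\omega_\ell=|Z|\,\rmd\arg Z=
\frac{\varepsilon\,\rmd\psi+\sin\psi\cos\psi\,\rmd\varepsilon}{|Z|}.
\end{equation}
Notice that $|Z|^2=1-(1-\varepsilon^2)\sin^2\psi$. So the periods of
$\omega_\ell$ on the level tori are complete elliptic integrals, as for the
pendulum.

\begin{lem}
\label{lem:omega}
The form $\omega_\ell$ extends smoothly to $M\setminus E$. Near each graph $K$
of layer~$\ell$, the form $\rmd(\omega_\ell+\varepsilon\,\rmd\psi)$ is a
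positive area form on the base.
\end{lem}

\begin{proof}
The function $Z$ vanishes only where $f=\ell$ and $\cos\psi=0$, that is, on the
hyperbolic orbits of layer~$\ell$. Near such an orbit,
\eqref{eqn:g-hyperbolic} gives
\begin{equation}
\label{eqn:square}
|g_\ell|\,Z=\re g_\ell+\rmi\varepsilon\im g_\ell=\frac{\sigma P(f)}{2}\,z^2 .
\end{equation}
Now, whenever $Z=wz^2$ with a smooth function $w$ without zeros, we have
\begin{equation}
\label{eqn:w}
|Z|\,\rmd\arg Z=|w|\bigl(2(x\,\rmd y-y\,\rmd x)+|z|^2\,\rmd\arg w\bigr).
\end{equation}
Hence $\omega_\ell$ is smooth. At a vertex,
$\rmd\omega_\ell=4|w|\,\rmd x\wedge\rmd y$ and
$\rmd\varepsilon\wedge\rmd\psi=0$. Away from the vertices,
$\rmd\omega_\ell=\rmd\re Z\wedge\rmd\im Z/|Z|$, and therefore
\[ \rmd(\omega_\ell+\varepsilon\,\rmd\psi)=
\Bigl(1+\frac{\sin^2\psi}{|Z|}\Bigr)\,\rmd\varepsilon\wedge\rmd\psi.\]
This is positive along the open edges, by our choice of their orientation.
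\end{proof}

We now deform $\alpha=c\,\rmd\theta+\lambda$ on each block. Choose an area form
on $\Sigma$ that equals $\rmd\lambda$ near $\partial\Sigma$, equals
$\rmd(\omega_\ell+\varepsilon\,\rmd\psi)$ near~$K$, and equals
$\rmd x\wedge\rmd y$ near the extrema of~$F$. If these neighbourhoods are small,
we can give it the same total area as $\rmd\lambda$. It then has a primitive
$\tilde\lambda$ equal to $\lambda$ near $\partial\Sigma$. The linear path from
$\lambda$ to $\tilde\lambda$ defines a deformation of $\alpha$ with
integral~$f$. We observe $(*)$ in these choices, and we keep the name $\alpha$
for the result.

\subsection{A formula for $\alpha$}
\begin{prop}
\label{prop:formula}
There are smooth functions $A_j,r_\ell$ on $\R$ and $G,H$ on $M$ such that
\begin{equation}
\label{eqn:formula}
\alpha=\sum_{j=1}^d A_j(f)\,\rmd\psi_j+\sum_{\ell=1}^5 r_\ell(f)\,\omega_\ell
+\rmd G+H\,\rmd f
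\end{equation}
on $M\setminus E$. The $r_\ell$ vanish near the elliptic values, and
\begin{equation}
\label{eqn:poles}
\sum_j k_j(\gamma)A_j(t_\gamma)=0\quad\text{for each }\gamma\subset E.
\end{equation}
\end{prop}

\begin{proof}
Expressions of this kind are closed under sums and under multiplication by
functions $\chi(f)$, since
$\chi(f)\,\rmd G=\rmd(\chi(f)G)-\chi'(f)G\,\rmd f$. By a partition of unity on
$\R$ it suffices to find one on $f^{-1}(J)$, for an arbitrarily small short
interval $J$ around each $t_0\in\R$. Set $W=f^{-1}(J)\setminus E$.

(i) Suppose that $t_0=\ell\in\{1,\ldots,5\}$. By the choice of $\tilde\lambda$,
the form
\[ \alpha-\omega_\ell-\varepsilon_\ell(f)\,\rmd\psi_\ell\]
is closed on $W=f^{-1}(J)$. Its class satisfies the hypothesis of
Lemma~\ref{lem:extend}. Indeed, the $B$-fibres in $W$ are homologous to each
other in~$W$, unless $B$ is an outer block with guards in layer~$\ell$. In that
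case the $B$-fibres are homologous to $\varphi'$-circles in the guards, and the
periods agree by~$(*)$. So this closed form is a linear combination of the
$\rmd\psi_j$ plus an exact form, as required.

(ii) For any other $t_0$, each component of $f^{-1}(J)$ is of one of two kinds.
It is either a family of regular level tori, or a thin solid torus around an
elliptic orbit $\gamma$ with $t_\gamma=t_0$, on which
\[ \alpha=c\,\rmd\theta\mp\tfrac12(f-t_\gamma)\,\rmd\arg z+\rmd G_0 .\]
For $t\in J$ define $u(t)\in H^1(W;\R)$ as follows. On a component of the first
kind, take the class of the restriction of $\alpha$ to the torus at level~$t$;
this restriction is closed because $f$ is an integral. On a component of the
second kind, take the class of
$c\,\rmd\theta\mp\frac12(t-t_\gamma)\,\rmd\arg z$.

Each $u(t)$ satisfies the hypothesis of Lemma~\ref{lem:extend}. For within a
block $B$ its value on the fibre is the constant $2\pi c$. Outside $B$, a given
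level contains only one torus with $B$-fibres, unless $B$ is an outer block,
and then the periods agree by Lemma~\ref{lem:layers}(iii) and~$(*)$.

Hence $u(t)$ is a smooth path in the image of $H^1(M\setminus E;\R)$, and there
are smooth functions $A_j$ on $J$ with $u(t)=\sum_jA_j(t)u_j|_W$. Evaluation on
a meridian gives~\eqref{eqn:poles}. Put
$\beta=\alpha-\sum_jA_j(f)\,\rmd\psi_j$.

On a component of the first kind, $\beta$ is exact on each level torus. Let $G$
be the function whose restrictions to the tori are primitives of $\beta$ and
which vanishes along a transverse arc. Then $\beta-\rmd G$ is a multiple
of~$\rmd f$. On a solid torus, \eqref{eqn:g-elliptic} gives
\[ \rmd\psi_j=k_j(\gamma)\,\rmd\arg z+n_j\,\rmd\theta+\rmd G_j\]
with integers $n_j$ and functions $G_j$ that are smooth across~$\gamma$. The
terms in $\rmd\arg z$ and $\rmd\theta$ cancel in~$\beta$, and we are left with
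\[ \beta=\rmd\Bigl(G_0-\sum_jA_j(f)G_j\Bigr)+\sum_jA_j'(f)G_j\,\rmd f.\qedhere\]
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}
All convergence in this section is in the $C^\infty$-topology as
$\nu\to\infty$. We write $o(1)$ for a sequence of smooth functions converging
to zero. Recall that polynomials are dense in $C^\infty(M)$.

\subsection{Approximation along the critical orbits}
\begin{lem}
\label{lem:approx}
Let $\Gamma$ be a union of critical orbits of~$f$, and $h$ a smooth real or
complex function on $M$ that agrees near each $\gamma\subset\Gamma$ with a
polynomial~$h_\gamma$. Then there are Nash functions $h^\nu\to h$ with
$h^\nu-h=|z|^{2m}\,o(1)$ near~$\Gamma$.
\end{lem}

\begin{proof}
We separate the orbits by a device of Mostowski~\cite{most76}. Each $\gamma$ is
open and closed in the zero set of the polynomial $z$ on~$M$. So there is a
real polynomial $s_\gamma$ that is positive on $\gamma$ and negative on the
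other zeros of~$z$. The Nash function
\[ \rho_\gamma=\sqrt{s_\gamma^2+|z|^2}-s_\gamma\geq0\]
vanishes exactly on~$\gamma$, and near $\gamma$ it is $|z|^2$ times a positive
smooth function. With $\gamma,\gamma'$ running through the orbits in~$\Gamma$,
set
\[ \pi_\gamma=\prod_{\gamma'\neq\gamma}\rho_{\gamma'}^m,\qquad
h_0=\sum_\gamma\frac{\pi_\gamma}{\pi_\gamma+\rho_\gamma^m}\,h_\gamma,\qquad
\rho=\prod_\gamma\rho_\gamma^m.\]
Then $h_0$ is Nash, and $(h-h_0)/\rho$ is smooth on~$M$. Approximate this
quotient by polynomials $w^\nu$, and take $h^\nu=h_0+\rho w^\nu$.
\end{proof}

\subsection{Substituting Nash functions}
Assume condition~(c) of Theorem~\ref{thm:main}. By
Sections~\ref{section:blocks} to~\ref{section:form}, $\xi$ is isotopic to the
kernel of the form $\alpha$ in Proposition~\ref{prop:formula}. We approximate
the ingredients of \eqref{eqn:formula} as follows.
\begin{itemize}
\item[-] We obtain $f^\nu$ from Lemma~\ref{lem:approx} with $\Gamma=\Crit(f)$.
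\item[-] We obtain $g_j^\nu$ from Lemma~\ref{lem:approx} with $\Gamma=E$. For
$j=\ell\leq5$ we add to $\Gamma$ the hyperbolic orbits of layer~$\ell$. The
lemma applies by \eqref{eqn:g-elliptic} and~\eqref{eqn:g-hyperbolic}.
\item[-] We take polynomials $A_j^\nu\to A_j$ and $r_\ell^\nu\to r_\ell$ on
$[0,6]$. At the elliptic values, $A_j^\nu$ is to agree with $A_j$, and
$r_\ell^\nu$ is to vanish to order~$m$.
\item[-] We take any polynomials $G^\nu\to G$ and $H^\nu\to H$.
\end{itemize}
The polynomials $\varepsilon_\ell$ are kept fixed. Define $\psi_j^\nu$, $Z^\nu$,
$\omega_\ell^\nu$ and $\alpha^\nu$ from these data by the same formulas as
before.

\begin{lem}
For large~$\nu$, the form $\alpha^\nu$ is defined on $M\setminus\Crit(f)$ and
extends smoothly to~$M$. Moreover, $\alpha^\nu\to\alpha$.
\end{lem}

\begin{proof}
Outside any neighbourhood of $\Crit(f)$, the functions $g_j$ and $Z$ are bounded
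away from zero, and the claim is clear.

Near an elliptic orbit $\gamma$ we have, since $m\geq2$ and $m>|k_j(\gamma)|$,
\[ f^\nu-t_\gamma=\mp|z|^2\bigl(1+o(1)\bigr),\qquad
g_j^\nu=g_j\bigl(1+o(1)\bigr).\]
So $\rmd\psi_j^\nu-k_j(\gamma)\,\rmd\arg z$ is a convergent sequence of smooth
forms. By~\eqref{eqn:poles}, the function $\sum_jk_j(\gamma)A_j^\nu(f^\nu)$ is
$|z|^2$ times a convergent sequence of smooth functions. As
$|z|^2\,\rmd\arg z$ is smooth, this settles the first sum in
\eqref{eqn:formula}.

For the second sum, observe that $r_\ell^\nu(f^\nu)$ and
$1-\varepsilon_\ell(f^\nu)^2$ are $|z|^{2m}$ times convergent sequences of
smooth functions. The same functions can therefore be divided by
$|g_\ell^\nu|^2$. It follows that
\[ r_\ell^\nu(f^\nu)\,\rmd\psi_\ell^\nu,\qquad
r_\ell^\nu(f^\nu)\,\frac{\re g_\ell^\nu\,\im g_\ell^\nu}{|g_\ell^\nu|^2},\qquad
|Z^\nu|^2=1-\bigl(1-\varepsilon_\ell(f^\nu)^2\bigr)
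\frac{(\im g_\ell^\nu)^2}{|g_\ell^\nu|^2}\]
extend smoothly over $\gamma$ and converge, the last one to a positive
function. By~\eqref{eqn:omega}, the forms $r_\ell^\nu(f^\nu)\,\omega_\ell^\nu$
extend smoothly and converge.

Near a hyperbolic orbit of layer~$\ell$, the only term that needs attention is
$\omega_\ell^\nu$. From \eqref{eqn:square} and $m\geq 2$ we get
\[ |g_\ell^\nu|\,Z^\nu=\frac{\sigma P(f)}{2}\,z^2+|z|^{2m}\,o(1)
=\Bigl(\frac{\sigma P(f)}{2}+o(1)\Bigr)z^2.\]
Thus $Z^\nu=w^\nu z^2$ with $w^\nu\to w$, and we conclude with~\eqref{eqn:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be large. The set $M\setminus\Crit(f)$ is dense, and it is
semi-algebraic because $\Crit(f)$ is the zero set of a product of
functions~$\rho_\gamma$. On this set $\alpha^\nu$ is obtained from Nash
functions by differentiation, rational operations and square roots of positive
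functions; note that $\rmd\psi_j^\nu=\im(\rmd g_j^\nu/g_j^\nu)$. So the graph of
$\alpha^\nu$ is the closure of a semi-algebraic set. Being smooth,
$\alpha^\nu$ is Nash.

On the same dense set, each term in the two sums defining $\alpha^\nu$ is
locally the pull-back of a $1$-form on $\R^2$ under a map $(f^\nu,\psi_j^\nu)$.
The wedge product of its differential with $\rmd f^\nu$ is the pull-back of a
$3$-form on~$\R^2$, and hence zero. The remaining terms contribute
$\rmd f^\nu\wedge\rmd H^\nu\wedge\rmd f^\nu=0$. Therefore
\[ \rmd f^\nu\wedge\rmd\alpha^\nu=0.\]

Since $f^\nu\to f$, with $f^\nu-f=|z|^{2m}\,o(1)$ near $\Crit(f)$, the function
$f^\nu$ is Morse--Bott with the same critical circles as~$f$. These circles are
invariant under any flow preserving~$f^\nu$. Since $\alpha^\nu\to\alpha$, the
linear path from $\alpha$ to $\alpha^\nu$ consists of contact forms. So
$\ker\alpha^\nu$ is isotopic to~$\xi$, and the pair $(\alpha^\nu,f^\nu)$
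establishes~(a).
\end{proof}

\begin{rem}
(1) Write the Nash contact form as $\sum y_i\,\rmd x_i$ with Nash functions
$y_i$ on $M\subset\R^n$. The graph of $(y_1,\ldots,y_n,f^\nu)$ is a smooth
semi-algebraic copy of $M$ in $\R^{2n+1}$. On it the contact form is the
restriction of the standard Liouville form of $\R^{2n}$, and the Bott integral
is the last coordinate.

(2) On a prescribed model such as $S^3\subset\R^4$, our formula involves square
roots. We do not know whether polynomial contact forms and integrals suffice
there.
\end{rem}

\section{A Liouville foliation that is not analytic}
\label{section:rigid}
In this section we prove Theorem~\ref{thm:rigid}. The example shows why the
guards are needed.

\subsection{The example}
Take a pair of pants with a Morse function whose only critical point is a
saddle. Label the boundary circles such that $q_1,q_2$ lie on one side of the
critical level and $q_3$ on the other. Form two blocks $B,B'$ over this
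surface, with fibres $h,h'$. Join the $i$th boundary torus of $B$ to the $i$th
boundary torus of $B'$ by a thickened torus, such that the intersection numbers
$n_i=|h\cdot h'|$ are
\[ n_1=1,\qquad n_2=2,\qquad n_3=1.\]
By the sewing lemma \cite[Lemma~3.4]{ghs24}, the contact forms on the blocks
extend over the thickened tori as Lutz forms. Extending the Morse functions as
Morse functions of~$r$, we obtain a Bott integral. Its Liouville foliation has
two singular leaves $L\subset B$ and $L'\subset B'$, each the product of a
figure eight with a circle. The other leaves form three families of tori, each
running from $L$ to~$L'$.

\subsection{Continuation of an action integral}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that, for some analytic structure, this is the Liouville foliation of
an analytic contact form $\alpha$ with an analytic Bott integral~$f$. Then $f$
has a hyperbolic orbit along the double curve of each singular leaf, and it is
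regular on the rest of these leaves. We allow $f$ to have critical tori. On the
$i$th family of tori, both $f$ and the action $a=\int_h\alpha$ are analytic
functions of a transverse parameter. They define a nowhere constant analytic
path $c_i=(f,a)$ in the plane with coordinates $(t,a)$.

We first look at the three paths near~$L$. Each of the two open annuli in $L$
contains a circle in the class~$h$, along which $f$ is regular. Pushing this
circle into the nearby levels shows that $a$ is an analytic function of $t$
across the critical value. The third family of tori is adjacent to both annuli,
and each of the other families to one of them. Hence all three paths start out
on the graph of a single analytic germ $a(t)$ at $t=f(L)$.

Now we look near $L'$, with $t_0=f(L')$. If $Y$ is a vector field with
$\rmd f(Y)=1$, then
\[ \frac{\rmd a}{\rmd t}=\int_h i_Y\rmd\alpha.\]
On the $i$th family, $h$ equals $\pm n_iq_i$ plus a multiple of~$h'$, where
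$q_i$ is now taken in the base of~$B'$. The class $h'$ has representatives away
from the critical orbit, so its contribution is bounded. On a disc transverse
to the critical orbit, write $f=t_0+xy$ and
$\rmd\alpha=\mu\,\rmd x\wedge\rmd y$, where $\mu(0)\neq0$. We can represent $q_i$
by a curve that stays away from the orbit, except that it crosses this disc
along branches of the hyperbola $xy=t-t_0$. There is one branch for $i=1,2$, and
there are two coherently oriented branches for $i=3$. Along a branch,
$i_Y\rmd\alpha=-\mu\,\rmd x/x$, and its integral is
$\pm\mu(0)\log|t-t_0|+O(1)$. Thus
\begin{equation}
\label{eqn:log}
\Bigl|\frac{\rmd a}{\rmd t}\Bigr|=
\kappa_i\,\bigl|\mu(0)\log|t-t_0|\bigr|+O(1),\qquad
(\kappa_1,\kappa_2,\kappa_3)=(1,2,2).
\end{equation}
Short final segments of the paths $c_i$ are graphs over the $t$-axis, and they
are pairwise disjoint. For $c_1$ and $c_2$ this follows from
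$\kappa_1\neq\kappa_2$, and $c_3$ approaches $t_0$ from the other side.

Consider the space of germs of irreducible real-analytic plane curves, that is,
of real Puiseux expansions, with the topology of analytic continuation. It is a
Hausdorff $1$-manifold, and every nowhere constant analytic path in the plane
lifts to it. The lifts of the $c_i$ lie in a single component~$C$, namely that
of the germ found at~$L$. Their final segments have no accumulation point
in~$C$ at the end $t=t_0$, because the derivative of a Puiseux series cannot
grow as in~\eqref{eqn:log}. So $C$ contains three disjoint properly embedded
rays. This is absurd, since a connected $1$-manifold has at most two ends.
\end{proof}

\end{document}
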